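\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sine}{\operatorname{Sine}_{\beta}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Bernoulli property for $\Sine$ and its spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Sine$ process is the bulk limit of the beta ensembles. We prove that for
every $\beta>0$ it is isomorphic, under translations, to the Poisson process,
and that the sequence of its spacings is isomorphic to an i.i.d.\ sequence.
The first statement was known in the determinantal case $\beta=2$, and the
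second appears to be new for all $\beta$. For the first, we write $\Sine$ as a
translation-equivariant function of white noise. For the second, we show that
a Markov chain built from level sets of random Stieltjes transforms contracts
differences of spacings, so that its stationary state is a function of the
weights which drive it.
\end{abstract}

\section{Introduction}

Valk\'o and Vir\'ag \cite{VV} and Killip and Stoiciu \cite{KS} constructed the
microscopic limit of the Gaussian and circular beta ensembles in the bulk of
the spectrum. For each $\beta>0$ it is a simple stationary point process on
$\R$, of intensity $1/2\pi$, called $\Sine$. Much is now known about the
dependence between its distant parts:
\begin{description}
\item[Rigidity.] The points outside a bounded interval determine the number of
points inside (Chhaibi and Najnudel \cite{CN}; Dereudre, Hardy, Lebl\'e and
Ma\"ida \cite{DHLM}).
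\item[Gibbs property.] Given the outside, the points inside form a log-gas at
inverse temperature $\beta$ \cite{DHLM}. Under an energy condition, this
characterizes the process (Assiotis \cite{As}; Chabredier and Lebl\'e
\cite{CL}).
\item[Decay of correlations.] Averaged truncated correlation functions decay
polynomially (Dumaz and Malvy \cite{DM}).
\item[Tail triviality.] Every tail event has probability zero or one
\cite{CL}.
\end{description}
The last statement implies that the translations of $\Sine$ form a $K$-flow.
In the usual hierarchy of ergodic theory, one property lies strictly above
this one \cite{Or}: the \emph{Bernoulli property}, which says that the process
can be recoded into independent noise in a way that commutes with
translations. Together with the entropy, it determines the system up to
isomorphism.

For stationary determinantal processes on $\Z^d$, the Bernoulli property is due
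to Lyons and Steif \cite{LS}; see also Shirai and Takahashi \cite{ST}. Osada
\cite{Os} extended it to translation-invariant kernels on $\R^d$, and so proved
that $\operatorname{Sine}_2$ is isomorphic to the Poisson process. These
arguments rely on the determinantal structure, and they leave the following
questions open:
\begin{itemize}
\item Is $\Sine$ isomorphic to the Poisson process when $\beta\neq2$?
\item Is the sequence of spacings of $\Sine$, seen from a typical point,
isomorphic to an i.i.d.\ sequence?
\end{itemize}
We prove that the answer to both is yes, for every $\beta>0$ (Theorems
\ref{flow} and \ref{spacings}). In particular, however low the temperature, the
log-gas can be produced from a Poisson process by a deterministic and
invertible rule which commutes with translations. To our knowledge, the second
question was open even for $\beta=2$.

Neither answer follows from the other by general theory. A flow built over a
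Bernoulli shift need not be mixing, and a cross-section of a Bernoulli flow
need not be Bernoulli \cite{ORW}. Moreover, the classical sufficient condition
of Friedman and Ornstein \cite{FO}, the weak Bernoulli property, fails for
$\Sine$, since the process is not even strongly mixing in the sense of
Rosenblatt (Proposition \ref{notmixing}). We proceed instead by finding, in
each case, an independent noise of which the process is a function.

For the point process, the noise comes from the stochastic sine equation of
\cite{VV}. This equation is driven by a single complex Brownian motion, whose
time is unrelated to the spatial variable. We read this time as a frequency.
After a change of the reference phase, a translation of the points becomes a
deterministic modulation of the Brownian motion, and hence a translation of a
white noise.

For the spacings, we use a Markov chain of Najnudel and Vir\'ag \cite{NV}.
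Attach independent gamma weights $\gamma_j$ to the points $\lambda_j$, fix
$h\in\R$, and replace the points by the solutions $\mu_i\in
(\lambda_i,\lambda_{i+1})$ of
\[
\sum_{j\in\Z}\frac{\gamma_j}{\lambda_j-\mu}=h .
\]
It is proven in \cite{NV} that this preserves $\Sine$. The matrix
$(\partial\mu_i/\partial\lambda_j)$ consists of the squared coordinates of an
orthonormal family. Hence, when two configurations are moved with the same
weights, their difference is averaged at each step. We deduce that the
stationary chain is, up to a translation, a function of its past weights. This
also identifies the $\beta$-bead process of \cite{NV}, seen from one of its
points, with an array of independent gamma variables.

Several steps of this second argument have well-known precedents. Doubly
stochastic matrices control eigenvalue perturbations in Hoffman and Wielandt
\cite{HW}. Two Dyson Brownian motions with the same noise are compared through
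an averaging equation in Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}. Funaki
and Spohn \cite{FS} obtain uniqueness of gradient Gibbs measures from the
energy dissipated in a coupling. The use of two conditionally independent
copies to show that a process is a function of its noise is standard; see
Aldous and Bandyopadhyay \cite{AB}.

Here is the plan of the paper.

Section 2 recalls what we need from Ornstein theory.

In Section 3, we construct $\Sine$ from white noise and answer the first
question.

In Section 4, we bound the moments of the positions of the points under the
Palm measure.

In Section 5, we define the Markov chain on sequences of spacings.

In Section 6, we prove the averaging property, and we deduce that every
stationary coupling of two copies of the chain is diagonal.

In Section 7, we express the spacings in terms of the weights and answer the
second question.

\section{Factors and Bernoulli systems}

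Let $G$ be $\Z$, $\Z^2$ or $\R$. A \emph{system} is a measurable,
measure-preserving action of $G$ on a standard probability space; for $G=\R$ it
is called a \emph{flow}. A \emph{factor map} from one system to another is a
measure-preserving map which commutes almost surely with the action of each
element of $G$. The second system is then a \emph{factor} of the first. A
factor map which is invertible outside null sets is an \emph{isomorphism}.

An action of $\Z$ or $\Z^2$ is \emph{Bernoulli} if it is isomorphic to the
shift on a family of i.i.d.\ variables with values in a standard Borel space.
A flow is Bernoulli if its time-one map is, and the entropy of a flow is that
of its time-one map. We use the following theorems of Ornstein, for which we
refer to \cite{Or} and \cite{OW}.

\begin{proposition}\label{ornstein}
Let $G$ be $\Z$ or $\R$. Every factor of a Bernoulli system is Bernoulli. Two
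Bernoulli systems with the same entropy, finite or infinite, are isomorphic.
\end{proposition}

The translations of a homogeneous Poisson process, and those of white noise,
are Bernoulli flows of infinite entropy. Indeed, the restrictions to the
intervals $[k,k+1)$ are i.i.d.\ and their law has no atom.

Throughout, $\beta>0$ is fixed and $\|\cdot\|_p$ is the $L^p$ norm of a random
variable. The letter $C$ denotes constants which depend only on $\beta$ and on
the exponents involved. For a point measure $\Xi$ on $\R$, we set
$\tau_x\Xi(A)=\Xi(A+x)$.

\section{The $\Sine$ process as a function of white noise}

A complex Brownian motion is a process whose real and imaginary parts are
independent standard Brownian motions. Let
\[
f(t)=\frac{\beta}{4}e^{-\beta t/4},\qquad
F(t)=\int_0^t f(r)\,dr=1-e^{-\beta t/4}.
\]
The following description is proven in \cite[Section 2]{VV}.

\begin{proposition}\label{sse}
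Let $B$ be a complex Brownian motion, and for $x\in\R$ let $\alpha_x$ be the
strong solution of
\begin{equation}\label{sine}
d\alpha_x=xf\,dt+\re\big((e^{-i\alpha_x}-1)\,dB\big),\qquad \alpha_x(0)=0 .
\end{equation}
For each $x$, the limit $N(x)=\lim_{t\to\infty}\alpha_x(t)/2\pi$ exists almost
surely and has exponential tails. There is a $\Sine$ process $\Xi$, measurable
with respect to $B$, such that for all $x<y$, almost surely,
$\Xi((x,y])=N(y)-N(x)$.
\end{proposition}

Let $W=W_1+iW_2$, where $W_1$ and $W_2$ are independent real white noises on
$\R$. For $g\in L^2(\R,\C)$ we write $W(g)=\int g\,dW$, which is complex-linear
in $g$. Translations act by $(\tau_xW)(g)=W(g(\cdot-x))$.

\begin{theorem}\label{white}
There is a measurable map $W\mapsto\Xi(W)$ such that $\Xi(W)$ is a $\Sine$
process and, for every $x\in\R$, $\Xi(\tau_xW)=\tau_x\Xi(W)$ almost surely.
\end{theorem}

\begin{proof}
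For $q\in L^2(\R_+,\C)$ and $y\in\R$, define
\[
Jq(y)=\frac1{\sqrt{2\pi}}\int_0^\infty q(r)\sqrt{f(r)}\,e^{iyF(r)}\,dr .
\]
By the change of variable $k=F(r)$ and Plancherel's theorem, $J$ is a
complex-linear isometry into $L^2(\R,\C)$. Hence the continuous version of
\[
Z_t(W)=W(J\mathbf 1_{[0,t]})
\]
is a complex Brownian motion, and $\int q\,dZ=W(Jq)$ for every deterministic
$q\in L^2(\R_+,\C)$. Since $Jq(y-x)=J(e^{-ixF}q)(y)$, we have for each $x$,
almost surely,
\begin{equation}\label{modulation}
Z_t(\tau_xW)=\int_0^t e^{-ixF(r)}\,dZ_r(W),\qquad t\geq0 .
\end{equation}

Let $\psi_x=\psi_x(W)$ be the strong solution of
\[
d\psi_x=xf\,dt+\re(e^{-i\psi_x}\,dZ),\qquad\psi_x(0)=0 .
\]
The coefficients are Lipschitz, so the solution exists and is pathwise unique.
The process $B=\int e^{-i\psi_0}\,dZ$ is a complex Brownian motion by L\'evy's
characterization, and $\alpha_x=\psi_x-\psi_0$ satisfies \eqref{sine}. Let
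$\Xi(W)$ be the $\Sine$ process given by Proposition \ref{sse}. For $x<y$,
almost surely,
\begin{equation}\label{count}
\Xi(W)((x,y])=\frac1{2\pi}\lim_{t\to\infty}\big(\psi_y(t)-\psi_x(t)\big).
\end{equation}

Now put $\varphi_x=\psi_x-xF$. This process starts at zero and satisfies
\[
d\varphi_x=\re\big(e^{-i\varphi_x}\,e^{-ixF}\,dZ\big).
\]
By \eqref{modulation}, this is the equation defining $\psi_0(\tau_xW)$.
Pathwise uniqueness gives
\[
\psi_x(W)=xF+\psi_0(\tau_xW)
\]
almost surely. We apply this identity to $(x+y,W)$ and to $(y,\tau_xW)$, and we
get
\[
\psi_{x+y}(W)=xF+\psi_y(\tau_xW).
\]
The term $xF$ does not depend on $y$, so it cancels in \eqref{count}.
Therefore, for each $x$, almost surely,
$\Xi(\tau_xW)((y,y'])=\Xi(W)((x+y,x+y'])$ for all rationals $y<y'$. These
intervals determine a point measure.
\end{proof}

\begin{remark}
Rotating the Brownian motion by a phase is the way translation invariance is
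proven in \cite{VV}. For equation \eqref{sine}, the phase $\alpha_x$ is random.
Passing from $\alpha_x$ to $\psi_x$ makes the rotation deterministic, and this
is what turns invariance in law into a factor map.
\end{remark}

To compute the entropy, we use the following consequence of the main theorem of
\cite{DHLM}.

\begin{proposition}\label{dlr}
Conditionally on the restriction of a $\Sine$ process to the complement of
$[0,1]$, the number of points in $[0,1]$ is almost surely constant, and the
joint law of these points has a density.
\end{proposition}

\begin{theorem}\label{flow}
For every $\beta>0$, the translation flow of the $\Sine$ process is Bernoulli
and has infinite entropy. It is isomorphic to the translation flow of a
homogeneous Poisson process.
\end{theorem}

\begin{proof}
The flow is Bernoulli by Theorem \ref{white} and Proposition \ref{ornstein}.
Let $(\mathcal P_m)_{m\geq1}$ be increasing finite partitions which generate
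the $\sigma$-algebra of the configuration in $(0,1)$, and let $\mathcal G$ be
the $\sigma$-algebra of the configuration outside $[0,1]$. The translates of
$\mathcal P_m$ by nonzero integers are $\mathcal G$-measurable. Hence the
entropy of $\tau_1$ is at least
\[
H\Big(\mathcal P_m\,\Big|\bigvee_{k\geq1}\tau_k\mathcal P_m\Big)
\geq H(\mathcal P_m\mid\mathcal G).
\]
By Proposition \ref{dlr}, with positive probability the conditional law of the
configuration in $(0,1)$ given $\mathcal G$ has no atom. On this event, the
entropy of $\mathcal P_m$ under the conditional law increases to infinity. By
monotone convergence, $H(\mathcal P_m\mid\mathcal G)\to\infty$. The last claim
now follows from Proposition \ref{ornstein}.
\end{proof}

The Bernoulli property cannot be improved to uniform mixing between two
half-lines. Let $\mathcal F_r^-$ and $\mathcal F_r^+$ be the $\sigma$-algebras
generated by the points in $(-\infty,-r]$ and in $[r,\infty)$.

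\begin{proposition}\label{notmixing}
For every $\beta>0$,
\[
\lim_{r\to\infty}\ \sup_{A\in\mathcal F_r^-,\,A'\in\mathcal F_r^+}
|\PP(A\cap A')-\PP(A)\PP(A')|>0 .
\]
\end{proposition}

\begin{proof}
This is a direct consequence of the central limit theorem of Lebl\'e
\cite{Le}. For $g$ smooth and compactly supported, it states that the centered
version $M_r(g)$ of $\int g(x/r)\,\Xi(dx)$ converges in law, as $r\to\infty$,
to a centered Gaussian variable with variance
\[
c_\beta\iint\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy ,
\]
where $c_\beta>0$. Take nonzero smooth functions $g_-,g_+\geq0$ supported in
$[-2,-1]$ and $[1,2]$. By linearity, $(M_r(g_-),M_r(g_+))$ converges to a
Gaussian pair with covariance
\[
-2c_\beta\iint\frac{g_-(x)g_+(y)}{(x-y)^2}\,dx\,dy<0 .
\]
It suffices to take $A=\{M_r(g_-)>0\}$ and $A'=\{M_r(g_+)>0\}$.
\end{proof}

\section{Moment bounds under the Palm measure}

We now turn to the spacings. Let $(\lambda_i)_{i\in\Z}$ be an increasing
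enumeration of the points of a $\Sine$ process $\Xi$. The \emph{law of the
spacings} is the probability measure $Q_\beta$ on $(0,\infty)^\Z$ defined by
\begin{equation}\label{palm}
\int g\,dQ_\beta=2\pi\,\E\sum_{i:\,\lambda_i\in[0,1)}
g\big((\lambda_{i+j+1}-\lambda_{i+j})_{j\in\Z}\big)
\end{equation}
for measurable $g\geq0$. As for any simple stationary point process which is
almost surely nonempty, this Palm measure is invariant under the shift of the
indices. Moreover, the translation flow is the flow built over this shift under
the roof function given by the spacing of index zero. The mean spacing is
$2\pi$.

We write $\ell(x)=\sqrt{\log(2+|x|)}$. Estimates of the following type are well
known (see \cite{NV2} for the variance and \cite{HP} for much finer results).
We include the short proof.

\begin{lemma}\label{countmoments}
For $p\geq1$ and $x\geq0$, we have $\|\Xi((0,x])-x/2\pi\|_p\leq C\ell(x)$.
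\end{lemma}

\begin{proof}
We use Proposition \ref{sse}. The case $x\leq1$ follows from
$0\leq N(x)\leq N(1)$. For $x>1$, let $T=(4/\beta)\log x$, so that $xF(T)=x-1$
and $xf(T+t)=f(t)$. The martingale part of \eqref{sine} has quadratic variation
at most $4T$ at time $T$. The Burkholder--Davis--Gundy inequality gives
$\|\alpha_x(T)-x\|_p\leq C\ell(x)$.

Let $m=\lfloor\alpha_x(T)/2\pi\rfloor$, and let $\tilde\alpha$ solve
\eqref{sine} with $x=1$ and Brownian motion $B_{T+\cdot}-B_T$. The processes
\[
2\pi m+\tilde\alpha,\qquad\alpha_x(T+\cdot),\qquad2\pi(m+1)+\tilde\alpha
\]
solve the same equation and start in this order. By pathwise uniqueness they
stay in this order. Thus $0\leq N(x)-m-\tilde N\leq1$, where $\tilde N$ has the
law of $N(1)$. This proves the lemma.
\end{proof}

\begin{lemma}\label{positions}
Let $(\lambda_j)_{j\in\Z}$ be a sequence whose spacings have law $Q_\beta$.
For $p\geq1$ and $i,k\in\Z$,
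\[
\|\lambda_{i+k}-\lambda_i-2\pi k\|_p\leq C\ell(k).
\]
\end{lemma}

\begin{proof}
By shift invariance we may take $i=0$ and $k\geq1$. Let $r\geq2$, and consider
a point of the stationary process $\Xi$ lying in $[0,1)$. If the distance to
its $k$-th successor exceeds $2\pi k+r$, then $\Xi((1,2\pi k+r])<k$. If this
distance is less than $2\pi k-r$, then $r<2\pi k$ and
$\Xi([0,2\pi k-r+1])>k$. In both cases, the number of points in a fixed
interval differs from its mean by at least $(r-1)/2\pi$.

By Lemma \ref{countmoments}, for any $q\geq1$, the union of these two events
has probability at most $C(\ell(k+r)/r)^{2q}$. By \eqref{palm} and the
Cauchy--Schwarz inequality,
\[
Q_\beta\big(|\lambda_k-\lambda_0-2\pi k|>r\big)
\leq C\,\|\Xi([0,1))\|_2\,\Big(\frac{\ell(k+r)}{r}\Big)^q .
\]
For $r=y\ell(k)$ with $y\geq2$, we have $\ell(k+r)\leq C\ell(k)\ell(y)$, and
the right-hand side is at most $C(\ell(y)/y)^q$. Any $q>p$ gives the result.
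\end{proof}

\section{A Markov chain on spacings}

We call a strictly increasing sequence $\lambda=(\lambda_j)_{j\in\Z}$
\emph{admissible} if
\[
\lambda_j=2\pi j+O(|j|^{1/4})\qquad\text{as }|j|\to\infty .
\]
We call a sequence of weights $\gamma_j>0$ \emph{admissible} if
$\gamma_j=O(|j|^{1/4})$, if the series $\sum_{j\geq1}(\gamma_j-\gamma_{-j})/j$
converges, and if $(\gamma_1+\dots+\gamma_n)/n\to2$. Both notions are preserved
by shifts of the indices.

By Lemma \ref{positions} and the Borel--Cantelli lemma, a sequence whose
spacings have law $Q_\beta$ is almost surely admissible. Let $\Pi_\beta$ be the
law under which the $\gamma_j$ are independent, each being $4/\beta$ times a
gamma variable of shape $\beta/2$. Weights with this law are almost surely
admissible, by the Borel--Cantelli lemma, the convergence theorem for
independent centered series, and the law of large numbers.

For admissible $\lambda$ and $\gamma$, define
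\begin{equation}\label{stieltjes}
S(z)=\lim_{n\to\infty}\sum_{|j|\leq n}\frac{\gamma_j}{\lambda_j-z}.
\end{equation}
The limit exists locally uniformly in $\C\setminus\{\lambda_j:j\in\Z\}$,
because
\[
\gamma_j\Big(\frac1{\lambda_j-z}-\frac1{2\pi j}\Big)=O(|j|^{-3/2}).
\]
Changing $O(n^{1/4})$ terms at the two ends of the sum does not affect the
limit. In particular, $S$ is unchanged if we shift the indices of $\lambda$ and
$\gamma$ together, or if we sum over $|\lambda_j|\leq c$ and let $c\to\infty$.
We have
\[
S'(z)=\sum_{j\in\Z}\frac{\gamma_j}{(\lambda_j-z)^2},
\]
so $S$ increases from $-\infty$ to $+\infty$ on each interval
$(\lambda_i,\lambda_{i+1})$.

Fix $h\in\R$ for the rest of the paper, and let $\mu_i$ be the solution of
$S(\mu_i)=h$ in $(\lambda_i,\lambda_{i+1})$. The sequence $\mu$ is admissible,
and adding a constant to $\lambda$ adds the same constant to $\mu$. Hence the
spacings of $\mu$ depend only on $\gamma$ and on the spacings
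$X=(\lambda_{i+1}-\lambda_i)_{i\in\Z}$. We write
\[
\Phi(X,\gamma)=(\mu_{i+1}-\mu_i)_{i\in\Z}.
\]
The map $\Phi$ is measurable and commutes with the shift. We need the following
theorem of Najnudel and Vir\'ag \cite[Section 6]{NV}.

\begin{proposition}\label{invariance}
Give the points of a $\Sine$ process independent weights with law $\Pi_\beta$,
and define $S$ by summing over the points in $[-c,c]$ and letting
$c\to\infty$. Then the set of solutions of $S(z)=h$ is a $\Sine$ process.
\end{proposition}

\begin{lemma}\label{palminvariance}
If $(X,\gamma)$ has law $Q_\beta\otimes\Pi_\beta$, then $\Phi(X,\gamma)$ has
law $Q_\beta$.
\end{lemma}

\begin{proof}
Let $\lambda$ enumerate a stationary $\Sine$ process, with independent weights
of law $\Pi_\beta$. It is almost surely admissible by \eqref{palm}. For
measurable $g\geq0$, put $g_i=g((\mu_{i+j+1}-\mu_{i+j})_{j\in\Z})$. The law of
the random measure $\sum_ig_i\delta_{(\lambda_i,\mu_i)}$ on $\R^2$ is invariant
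under diagonal translations. Hence it gives the same expected mass to
$[0,1)\times[k,k+1)$ and to $[-k,-k+1)\times[0,1)$. Summing over $k\in\Z$, we
get
\[
2\pi\,\E\sum_{i:\,\lambda_i\in[0,1)}g_i=2\pi\,\E\sum_{i:\,\mu_i\in[0,1)}g_i .
\]
The left-hand side is $\E\,g(\Phi(X,\gamma))$, because the weights are i.i.d.\
and independent of the points. The right-hand side is $\int g\,dQ_\beta$ by
Proposition \ref{invariance}.
\end{proof}

\section{Averaging properties of the Markov chain}

We first compare the images of two deterministic configurations.

\begin{proposition}\label{averaging}
Let $\lambda$ and $\tilde\lambda$ be admissible, and let $\mu$ and $\tilde\mu$
be their images under the same admissible weights $\gamma$. There is a matrix
$(P_{ij})_{i,j\in\Z}$ with strictly positive entries such that
\begin{equation}\label{heat}
\tilde\mu_i-\mu_i=\sum_jP_{ij}(\tilde\lambda_j-\lambda_j),\qquad
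\sum_jP_{ij}=1,\qquad\sum_iP_{ij}\leq1 .
\end{equation}
This matrix is a measurable, shift-equivariant function of $\gamma$ and of the
spacings of $\lambda$ and $\tilde\lambda$.
\end{proposition}

\begin{proof}
Put $u=\tilde\lambda-\lambda$. For $s\in[0,1]$, the sequence
$\lambda^s=\lambda+su$ is admissible. Let $S_s$ and $\mu^s$ be the
corresponding transform and level set. Define
\[
e_i^s(j)=\frac{\sqrt{\gamma_j}}{(\lambda_j^s-\mu_i^s)\sqrt{S_s'(\mu_i^s)}},
\qquad P^s_{ij}=e_i^s(j)^2,\qquad P_{ij}=\int_0^1P_{ij}^s\,ds .
\]
Each $e_i^s$ is a unit vector of $\ell^2(\Z)$. For $i\neq k$,
\[
\sum_j\frac{\gamma_j}{(\lambda_j^s-\mu_i^s)(\lambda_j^s-\mu_k^s)}
=\frac{S_s(\mu_i^s)-S_s(\mu_k^s)}{\mu_i^s-\mu_k^s}=0 .
\]
So the family $(e_i^s)_{i\in\Z}$ is orthonormal. The rows of $P^s$ sum to one,
and its columns sum to at most one by Bessel's inequality. The same holds for
$P$.

Away from the poles, the series
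$\partial_sS_s(z)=-\sum_j\gamma_ju_j/(\lambda_j^s-z)^2$ has terms
$O(|j|^{-3/2})$, locally uniformly in $(s,z)$. Hence $S_s(z)$ is continuously
differentiable in $(s,z)$, and the implicit function theorem gives
\[
\frac{d\mu_i^s}{ds}=\sum_jP_{ij}^su_j .
\]
For fixed $i$, we have
$S_s'(\mu_i^s)\geq\gamma_i/(\lambda_{i+1}^s-\lambda_i^s)^2$, so the terms of
this series are also $O(|j|^{-3/2})$, uniformly in $s$. Integrating over $s$,
we get \eqref{heat}.

Finally, adding a constant to $\lambda$ or to $\tilde\lambda$ translates
$\lambda^s$ and $\mu^s$ by the same amount, which leaves $P^s$ unchanged.
Equivariance is clear from the definition.
\end{proof}

In the rest of this section, $(X,\tilde X)$ is a random pair of sequences whose
joint law is shift-invariant, and each of which has law $Q_\beta$. The weights
$\gamma$ have law $\Pi_\beta$ and are independent of the pair. We let $\lambda$
and $\tilde\lambda$ be the sequences with these spacings and with
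$\lambda_0=\tilde\lambda_0=0$, and we let $P$ be the matrix of Proposition
\ref{averaging}.

\begin{lemma}\label{kernel}
Almost surely, every column of $P$ sums to one. Moreover,
\[
\|P_{ij}\|_4\leq\frac{C}{1+(i-j)^2}.
\]
\end{lemma}

\begin{proof}
By shift invariance, $\E\sum_iP_{ij}=\E\sum_iP_{0,j-i}=1$. The column sums are
at most one, so they equal one almost surely.

For the second claim, by shift invariance and Minkowski's inequality, it is
enough to bound $\|P_{0k}^s\|_4$ uniformly in $s$. Fix an integer $m>8/\beta$.
Then $\Gamma=\gamma_1+\dots+\gamma_m$ satisfies $\E\,\Gamma^{-4}<\infty$. Since
$P^s_{0k}\leq1$, we may assume that $|k|>m$. As
$\lambda_0^s<\mu_0^s<\lambda_1^s$, we have
\[
S_s'(\mu_0^s)\geq\frac{\Gamma}{(\lambda_m^s-\lambda_0^s)^2},\qquad
|\lambda_k^s-\mu_0^s|\geq d_k ,
\]
where $d_k=\lambda_k^s-\lambda_1^s$ for $k>0$ and
$d_k=\lambda_0^s-\lambda_k^s$ for $k<0$. Therefore
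\[
P_{0k}^s\leq\mathbf 1_{\{d_k<|k|\}}
+\frac{\gamma_k\,(\lambda_m^s-\lambda_0^s)^2}{k^2\,\Gamma}.
\]
By the triangle inequality, the bounds of Lemma \ref{positions} hold for
$\lambda^s$. They give $\PP(d_k<|k|)\leq Ck^{-8}$ and
$\|\lambda_m^s-\lambda_0^s\|_8\leq C$. The variables $\gamma_k$, $\Gamma$ and
$\lambda_m^s-\lambda_0^s$ are independent, so both terms have $L^4$ norm at
most $Ck^{-2}$.
\end{proof}

Averaging by $P$ decreases the mean square of a stationary sequence. We cannot
apply this directly to $\tilde\lambda-\lambda$, of which only the increments
are stationary. We subtract a moving average over $L$ sites, and we show that
the resulting error is of order $1/L$, up to logarithms.

\begin{theorem}\label{diagonal}
If $(\Phi(X,\gamma),\Phi(\tilde X,\gamma))$ has the same law as $(X,\tilde X)$,
then $X=\tilde X$ almost surely.
\end{theorem}

\begin{proof}
Let $u=\tilde\lambda-\lambda$ and $v=\tilde\mu-\mu=Pu$. We have $u_0=0$, and by
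Lemma \ref{positions},
\begin{equation}\label{ubound}
\|u_j-u_i\|_4\leq C\ell(j-i).
\end{equation}
For an integer $L\geq2$, define
\[
a_i=\frac1L\sum_{k=1}^Lu_{i+k},\qquad b_i=\frac1L\sum_{k=1}^Lv_{i+k},\qquad
w=u-a,\qquad w'=v-b .
\]
The sequence $w$ is a shift-equivariant function of $(X,\tilde X)$, and $w'$ is
the same function of $(\Phi(X,\gamma),\Phi(\tilde X,\gamma))$. By the
assumption and by \eqref{ubound},
\begin{equation}\label{same}
\|w_0'\|_2=\|w_0\|_2\leq C\ell(L).
\end{equation}
We can write
\begin{equation}\label{split}
w_0'=(Pw)_0+R,\qquad R=\big((Pa)_0-a_0\big)+(a_0-b_0).
\end{equation}

Let us bound the first term of $R$. Since
$a_{i+1}-a_i=(u_{i+L+1}-u_{i+1})/L$, and since $a_k-a_0$ is an average of
increments of $u$ over distance $|k|$, we get from \eqref{ubound}
\begin{equation}\label{abound}
\|a_k-a_0\|_4\leq C\min\big(|k|\ell(L)/L,\ \ell(k)\big).
\end{equation}
By Lemma \ref{kernel} and H\"older's inequality,
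\[
\|(Pa)_0-a_0\|_2\leq\sum_k\|P_{0k}\|_4\|a_k-a_0\|_4
\leq\frac{C\ell(L)}L\sum_{k=1}^L\frac1k+C\sum_{k>L}\frac{\ell(k)}{k^2}
\leq\frac{C\ell(L)^3}{L}.
\]

For the second term, let $A=\{1,\dots,L\}$. The columns of $P$ sum to one, so
\[
L(b_0-a_0)=\sum_{i\in A,\,j\notin A}P_{ij}u_j-\sum_{i\notin A,\,j\in A}P_{ij}u_j .
\]
For each $d\geq1$, these two sums contain at most $4\min(d,L)$ pairs with
$|i-j|=d$, and $\|u_j\|_4\leq C\ell(L+d)$ for each of them. Hence
\[
\|b_0-a_0\|_2\leq\frac CL\sum_{d\geq1}\frac{\min(d,L)\,\ell(L+d)}{d^2}
\leq\frac{C\ell(L)^3}{L}.
\]
We have shown that
\begin{equation}\label{error}
\|R\|_2\leq C\ell(L)^3/L .
\end{equation}

Now we estimate the loss caused by averaging. The rows of $P$ sum to one, so
\[
\sum_jP_{0j}w_j^2-(Pw)_0^2=\frac12\sum_{j,k}P_{0j}P_{0k}(w_j-w_k)^2
\geq P_{00}P_{01}(w_1-w_0)^2 .
\]
On the other hand, shift invariance and Lemma \ref{kernel} give
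\[
\E\sum_jP_{0j}w_j^2=\E\Big[w_0^2\sum_jP_{-j,0}\Big]=\E\,w_0^2 .
\]
Combining these facts with \eqref{same}, \eqref{split} and \eqref{error}, we
obtain
\[
\E\big[P_{00}P_{01}(w_1-w_0)^2\big]\leq\|w_0'\|_2^2-\|w_0'-R\|_2^2
\leq2\|w_0'\|_2\|R\|_2\leq\frac{C\ell(L)^4}{L}.
\]

Let $L\to\infty$. By \eqref{abound}, $w_1-w_0$ converges in $L^2$ to
$u_1-u_0=\tilde X_0-X_0$. The variable $P_{00}P_{01}$ is bounded and does not
depend on $L$, so
\[
\E\big[P_{00}P_{01}(\tilde X_0-X_0)^2\big]=0 .
\]
As $P_{00}P_{01}>0$, we conclude that $X_0=\tilde X_0$ almost surely. Shift
invariance gives the same for every index.
\end{proof}

\section{The Bernoulli property of the spacings}

By Lemma \ref{palminvariance} and Kolmogorov's extension theorem, there is a
process $(X^t,\gamma^t)_{t\in\Z}$, unique in law, with the following properties
for every $t\in\Z$:
\begin{itemize}
\item The sequence $X^t$ has law $Q_\beta$, and $X^{t+1}=\Phi(X^t,\gamma^t)$.
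\item The sequence $\gamma^t$ has law $\Pi_\beta$ and is independent of
$((X^r)_{r\leq t},(\gamma^r)_{r<t})$.
\end{itemize}
The law of the array $(X_i^t,\gamma_i^t)_{(i,t)\in\Z^2}$ is invariant under the
shifts of $\Z^2$, and the weights $\gamma_i^t$ are i.i.d.

Let $D_i^t$ be the displacement $\mu_i-\lambda_i$ computed from
$(X^t,\gamma^t)$. The array
\[
Y=(X_i^t,D_i^t)_{(i,t)\in\Z^2}
\]
records the relative positions of the points in a doubly infinite sequence of
interlacing lines. It is the $\beta$-bead process of \cite{NV} seen from one of
its points; for $\beta=2$, that process goes back to Boutillier \cite{Bo}.

\begin{theorem}\label{endogeny}
There is a measurable function $\Psi$ such that, almost surely, for all
$(i,t)\in\Z^2$,
\begin{equation}\label{coding}
X_i^t=\Psi\big((\gamma_{i+j}^{t+r})_{j\in\Z,\,r<0}\big).
\end{equation}
The resulting map from the i.i.d.\ array $(\gamma_i^t)$ to the array $Y$ is an
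isomorphism of $\Z^2$-systems.
\end{theorem}

\begin{proof}
Given the whole array of weights, sample two trajectories $(X^t)_{t\in\Z}$ and
$(\tilde X^t)_{t\in\Z}$ independently from the conditional law of the process.
Both satisfy the recursion with the same weights. The joint law of the two
trajectories and the weights is invariant under $\Z^2$, since the conditional
law is equivariant.

The family $(\gamma^r)_{r\geq0}$ is independent of $(X^0,(\gamma^r)_{r<0})$.
Hence the conditional law of $X^0$ given all the weights depends only on
$(\gamma^r)_{r<0}$. The same is then true for the pair $(X^0,\tilde X^0)$, so
this pair is independent of $\gamma^0$. Its law is shift-invariant, its
marginals are $Q_\beta$, and it has the same law as
\[
(X^1,\tilde X^1)=(\Phi(X^0,\gamma^0),\Phi(\tilde X^0,\gamma^0)).
\]
Theorem \ref{diagonal} gives $X^0=\tilde X^0$ almost surely. Two independent
samples of a probability measure agree almost surely only if it is a Dirac
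mass. Therefore $X_0^0$ is a measurable function of $(\gamma^r)_{r<0}$, and
invariance under $\Z^2$ gives \eqref{coding}. In particular, $Y$ is a factor of
the array of weights.

It remains to recover the weights from $Y$. We claim that an admissible
sequence $\lambda$ and its image $\mu$ determine the admissible weights.
Suppose that $\gamma$ and $\hat\gamma$ give the same $\mu$, and let $S$ and
$\hat S$ be their transforms \eqref{stieltjes}. The imaginary parts of $S(z)$
and $\hat S(z)$ have the sign of that of $z$. So $S-h$ and $\hat S-h$ have no
zeros off the real line, and they have the same simple zeros and the same
simple poles. Their ratio is an entire function without zeros. It is positive
on the real line, and it takes no negative value elsewhere, being a ratio of
two numbers in the same open half-plane. Its principal logarithm is then an
entire function with bounded imaginary part, and so it is constant. Comparing
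residues, we get $\hat\gamma=c\gamma$ for some $c>0$. Both sequences have
Ces\`aro mean $2$, so $c=1$.

Thus $(X^t,D^t)$ determines $\gamma^t$, and the factor map is injective on a
Borel set of full measure. Its inverse is measurable by the Lusin--Souslin
theorem.
\end{proof}

\begin{remark}
Start two copies of the chain from independent samples of $Q_\beta$, and run
them for $T$ steps with the same weights. The mean square difference of their
spacings of index zero equals
$2\,\E\operatorname{Var}(X_0^0\mid\gamma^{-T},\dots,\gamma^{-1})$. By
\eqref{coding} and martingale convergence, it tends to zero as $T\to\infty$.
\end{remark}

We can now answer the second question of the introduction.

\begin{theorem}\label{spacings}
For every $\beta>0$, the shift on the sequence of spacings of $\Sine$, with law
$Q_\beta$, is isomorphic to the shift on a sequence of independent uniform
variables on $[0,1]$.
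\end{theorem}

\begin{proof}
The columns $U_i=(\gamma_i^r)_{r<0}$, $i\in\Z$, are i.i.d., and by
\eqref{coding} the sequence $(X_i^0)_{i\in\Z}$ is a factor of $(U_i)_{i\in\Z}$.
By Proposition \ref{ornstein}, it is Bernoulli.

The translation flow of $\Sine$ is built over this shift under a roof function
of mean $2\pi$. Abramov's formula \cite{Ab} states that the entropy of such a
flow is the entropy of the base divided by the mean of the roof function. By
Theorem \ref{flow}, the shift therefore has infinite entropy. So does the shift
on independent uniform variables, and Proposition \ref{ornstein} shows that the
two are isomorphic.
\end{proof}

\end{document}
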